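# The affine partition algebra: presentation, centre and irreducible characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the affine partition algebra of Creedon and De Visscher is isomorphic to the endomorphism algebra of $(\uparrow\downarrow)^k$ in Khovanov's Heisenberg category, and we prove their conjecture on its centre. We obtain a finite presentation of the affine partition category of Brundan and Vargas. We classify all simple modules of the affine partition algebra and determine the characters of the finite-dimensional ones. We also show that supersymmetric polynomials in the Jucys–Murphy elements generate the centre of the partition algebra for every value of the parameter.

## 1. Introduction

We work over $\mathbb C$ and fix $k\ge1$. Creedon and De Visscher [CDV] defined the affine partition algebra $\mathcal A^{\rm aff}_{2k}$ by generators $e_j,\tau_j,x_j,z_l$ and relations. It is meant to be to the partition algebra $P_k(\delta)$ what the degenerate affine Hecke algebra $H_k$ is to the symmetric group $\mathfrak S_k$. The commuting generators $x_1,\dots,x_{2k}$ lift the Jucys–Murphy elements, and the $z_l$ are central. Independently, Brundan and Vargas [BV] defined an affine partition category $\mathsf{APar}$ inside Khovanov's Heisenberg category $\mathsf{Heis}$. Put

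$$B=\mathbb C[z_0,z_1,\dots],\qquad \mathsf p_n=x_1^n-x_2^n+x_3^n-\dots-x_{2k}^n .$$

### Previous results

As far as I know, the best previous results are these.

- There is a surjection $\varphi:\mathcal A^{\rm aff}_{2k}\to\operatorname{End}_{\mathsf{Heis}}((\uparrow\downarrow)^k)$, and $\mathsf{APar}$ is a full subcategory of $\mathsf{Heis}$ [CDV]. Injectivity of $\varphi$ was left open. So no basis of $\mathcal A^{\rm aff}_{2k}$ was known, and no presentation of $\mathsf{APar}$ [BV, Remark 4.12].
- The $\mathsf p_n$ are central. Conjecture 3.2.4 of [CDV] says that they generate the centre over $B$.
- The images of the $\mathsf p_n$ generate the centre of $P_k(\delta)$ when it is semisimple, and separate its blocks in general [Cr]. For walled Brauer algebras, the non-semisimple case was recently settled by Hirota [Hi].

### New results

**Theorem A.** *The map $\varphi$ is an isomorphism. Hence $\mathcal A^{\rm aff}_{2k}$ is free over $B$, with a basis indexed by the $(2k)!$ oriented matchings with any number of dots on each strand.*

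A finite monoidal presentation of $\mathsf{APar}$ follows (Theorem 6).

**Theorem B.** *(a) The centre of $\mathcal A^{\rm aff}_{2k}$ is generated by the $z_l$ and the $\mathsf p_n$.*

*(b) For every $\delta\in\mathbb C$, the centre of $P_k(\delta)$ is generated by the images of the $\mathsf p_n$.*

Put $\Omega(t)=t-\sum_{l\ge0}z_lt^{-l-1}$. For a homomorphism $\omega:B\to\mathbb C$, let $\Omega_\omega(t)$ be its specialization.

**Theorem C.** *(a) The simple $\mathcal A^{\rm aff}_{2k}$-modules $L(\omega,M',M'')$ are parametrized by a homomorphism $\omega:B\to\mathbb C$ and a pair $M',M''$ of simple $H_r$-modules with $0\le r\le k$. One label is excluded: $r=0$ with all $\omega(z_l)=0$.*

*(b) If $\Omega_\omega$ is not a rational function, then $L(\omega,M',M'')$ equals the standard module of Section 6. It is infinite-dimensional if $r<k$, and is $M'\otimes M''$ if $r=k$.*

*(c) If $\Omega_\omega$ is rational, then $L(\omega,M',M'')$ is finite-dimensional.*

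To state the character formula, write $L[\mathbf i]$ for the generalized eigenspace on which the $j$-th polynomial generator has eigenvalue $i_j$ for every $j$. Let $\Gamma\subset\mathbb C$ be any finite set containing the eigenvalues that occur in $M'$ and $M''$. Let $\mathfrak g$ be the semisimple Lie algebra with Dynkin diagram $\Gamma$, where $i$ is joined to $i+1$. Write $[\theta:b]$ for the coefficient at $q=1$ of a canonical basis element $b$ in $\theta$.

By Ariki's theorem [Ar, BK], there are canonical basis elements $b'\in U_q^-(\mathfrak g)$ and $b''\in U_q^+(\mathfrak g)$ with

$$\dim M'[\mathbf i]=[F_{i_r}\cdots F_{i_1}:b'],\qquad \dim M''[\mathbf i]=[E_{i_r}\cdots E_{i_1}:b''].$$

For a weight $\kappa$, they label an element $b''\diamond_\kappa b'$ of Lusztig's canonical basis of $\dot U_q(\mathfrak g)1_\kappa$.

**Theorem D.** *Suppose $\Omega_\omega$ is rational, and define $\kappa$ by $\langle h_i,\kappa\rangle=-\operatorname{ord}_{t=i}\Omega_\omega(t)$. Then for all $\mathbf i\in\Gamma^{2k}$,*

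$$\dim L(\omega,M',M'')[\mathbf i]=\big[\,E_{i_{2k}}F_{i_{2k-1}}\cdots E_{i_2}F_{i_1}1_\kappa\;:\;b''\diamond_\kappa b'\,\big].$$

### Methods

Theorem A is proved by adding one strand at a time with the Jones basic construction, in the spirit of Goodman and Graber [GG]. The proof does not use the known surjectivity of $\varphi$, and it shows that several relations in [CDV] are redundant.

Triangular bases and standard modules are used as in [BS, GRS]. The outline of the proof of Theorem B(a) is the usual one for affine diagram algebras; compare [Sa]. Rationality of parameters plays a similar role for affine BMW algebras [Go]. Theorem B(b) uses the known block theory of $P_k(\delta)$. Theorem D combines Theorems A and C with theorems of Brundan–Savage–Webster [BSW] and Webster [We].

## 2. The Heisenberg category

We use the conventions of [CDV, §4.1]. Objects of $\mathsf{Heis}$ are words in $\uparrow,\downarrow$, and $\mathbb 1$ is the empty word. Morphisms are linear combinations of oriented planar diagrams up to isotopy, modulo the following relations.

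- The braid relation holds.
- A double crossing is the identity, except on $\downarrow\uparrow$, where it is the identity minus a cap followed by a cup.
- A left curl is $0$, and an anticlockwise circle is $1$.

A *dot* is a right curl. The ring $B$ acts on every morphism space: $z_l$ places a clockwise circle with $l$ dots at the far left.

The algebra $H_r$ is generated by $\mathfrak S_r$ and commuting elements $y_1,\dots,y_r$, with $y_{i+1}=s_iy_is_i+s_i$ and $s_iy_j=y_js_i$ for $j\ne i,i+1$. We use four results of Khovanov [Kh].

**(K1)** $\downarrow\uparrow\;\cong\;\uparrow\downarrow\oplus\,\mathbb 1$ in the additive envelope.

**(K2)** $H_r$ acts on $\uparrow^r$ and on $\downarrow^r$. Here $y_i$ is the dot on the $i$-th strand. The element $s_i$ is the crossing on $\downarrow^r$, and minus the crossing on $\uparrow^r$.

**(K3)** For each oriented matching of the endpoints, choose a reduced diagram: one with no loops, no self-crossings and no two strands crossing twice. Put any number of dots at the end of each strand. The resulting diagrams form a $B$-basis of the morphism space.

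**(K4)** If $x$ is the dot on $\uparrow$, then
$$1_\uparrow\otimes\Omega(t)=(\Omega(t)\otimes1_\uparrow)\,\frac{(t-x)^2}{(t-x)^2-1}.$$

Let $X_m=\uparrow\downarrow\uparrow\cdots$ be the alternating word of length $m$, and put

$$Y_m=\uparrow^{\lceil m/2\rceil}\downarrow^{\lfloor m/2\rfloor},\qquad C_m=B\otimes H_{\lceil m/2\rceil}\otimes H_{\lfloor m/2\rfloor}.$$

Write $\cup:Y_m\to Y_{m+2}$ and $\cap:Y_{m+2}\to Y_m$ for the cup and cap in the middle.

For the rest of this section fix a parity. The lengths $i,j,m,n$ have this parity, and all words have the same excess of $\uparrow$ over $\downarrow$ as the $Y_j$. By (K1), a word of length $m$ is a direct sum of words $Y_j$ with $j\le m$. For $m\geq1$, the word $X_m$ is a direct sum of the $Y_j$ with $1\le j\le m$, and each of them occurs.

**Lemma 1.** *There are sets $\mathsf U_j(X)\subset\operatorname{Hom}(Y_j,X)$ and $\mathsf D_j(X)\subset\operatorname{Hom}(X,Y_j)$ such that every morphism $X'\to X$ is uniquely a finite sum*

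$$\sum_j\ \sum_{u\in\mathsf U_j(X),\ d\in\mathsf D_j(X')}u\,c_{u,d}\,d,\qquad c_{u,d}\in C_j .$$

*These sets are empty if $j$ exceeds the length of $X$, and equal $\{1\}$ if $X=Y_j$.*

*Proof.* By additivity we may take $X=Y_n$ and $X'=Y_{n'}$. Consider diagrams $h\cup^s\cap^{s'}h'$, where $h,h'$ are products of dots and of crossings of equally oriented strands. Every matching has a reduced diagram of this form.

By (K2) and isotopy, such a diagram depends only on its matching and on the number of dots on each strand, modulo diagrams of the same form with fewer dots. So by (K3), any choice of one such diagram for each dotted matching is a $B$-basis.

For $\mathsf U_j$ and $\mathsf D_j$, choose one diagram for each dotted matching with $j$ through strands that are undotted and do not cross each other. Let $c$ run over the usual monomial $B$-basis of $C_j$. Then the products $ucd$ give exactly one diagram for each dotted matching. ∎

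**Lemma 2.** *Suppose given, for each $j\le n$, a bilinear map $(f,g)\mapsto[f,g]$ from $\operatorname{Hom}(Y_j,X)\times\operatorname{Hom}(X',Y_j)$ to a fixed vector space. Suppose $[fh,g]=[f,hg]$ for all $h:Y_i\to Y_j$ with $i,j\le n$. Then every $[f,g]$ is a sum of elements $[uc,d]$ with $u\in\mathsf U_j(X)$, $c\in C_j$, $d\in\mathsf D_j(X')$ and $j\le n$.*

*Proof.* Induct on $j$, and expand $f$ and $g$ by Lemma 1. Terms passing through $Y_i$ with $i<j$ are covered by induction. The others have the form $[uc,c'd]=[ucc',d]$. ∎

Let $\mathcal I_n$ be the ideal spanned by morphisms that factor through words of length at most $n$. Lemma 2, applied to composition, shows that $\mathcal I_n$ is the part $j\le n$ of the decomposition in Lemma 1. In particular,

$$\operatorname{End}(Y_m)/\mathcal I_{m-2}=C_m .$$

**Lemma 3.** *Let $m\ge2$, $X=X_m$ and $Z=X_{m-2}$. The composition map*

$$T:=\operatorname{Hom}(Z,X)\otimes_{\operatorname{End}(Z)}\operatorname{Hom}(X,Z)\longrightarrow\operatorname{End}(X)$$

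*is injective, with image $\mathcal I_{m-2}(X,X)$.*

*Proof.* For each $j\le m-2$ we choose $\iota_j:Y_j\to Z$ and $\pi_j:Z\to Y_j$ with the following property. For $X'\in\{X,Z\}$, every $f:Y_j\to X'$ factors as $\hat f\iota_j$, and every $g:X'\to Y_j$ factors as $\pi_j\hat g$.

If $Y_j$ is a summand of $Z$, take an inclusion and the corresponding projection. The only other case is $j=0<m-2$. There take $\iota_0=\iota_2\cup$ and $\pi_0=\cap\,\pi_2$. Since $X'$ begins with $\uparrow$, bending the first strand writes $f=(1_\uparrow\otimes f')\cup$ and $g=\cap(1_\uparrow\otimes g')$. This gives the required factorizations.

For $f:Y_j\to X$ and $g:X\to Y_j$ define

$$[f,g]=\hat f\otimes\iota_jg=\hat f\otimes\iota_j\pi_j\hat g=f\pi_j\otimes\hat g\ \in T .$$

The first expression does not depend on $\hat g$ and the last does not depend on $\hat f$, so this is well defined and bilinear. If $f=Fa$ with $a:Y_j\to Z$, we may take $\hat f=F\hat a$. Hence $[Fa,g]=F\otimes ag$.

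This has two consequences. First, $[fh,g]=\hat f\otimes\iota_jhg=[f,hg]$. Second, the elements $[f,g]$ span $T$, because $1_Z$ is a sum of morphisms that factor through the $Y_j$.

By Lemma 2, $T$ is spanned by the $[uc,d]$. Composition sends $[uc,d]$ to $ucd$, so Lemma 1 finishes the proof. ∎

## 3. Proof of Theorem A

### 3.1 A tower of algebras

For $m\ge0$, let $A_m$ have generators $z_l$ $(l\ge0)$, $x_j$ $(1\le j\le m)$, $e_j$ $(1\le j<m)$ and $\tau_j$ $(2\le j<m)$. Their *supports* are $\emptyset$, $\{j\}$, $\{j,j+1\}$ and $\{j-1,j,j+1\}$, respectively. Throughout this section $p$ is **even**. Impose each of the following relations whenever all its generators exist.

**(R1)** Generators with disjoint supports commute.

**(R2)** $e_je_{j\pm1}e_j=e_j$, $\ e_jx_j=e_jx_{j+1}$, $\ x_je_j=x_{j+1}e_j$, and $e_1x_1^le_1=z_le_1$.

**(R3)** $e_p^2=e_p$. For $j\in\{p,p+1\}$: $\ \tau_j^2=1-e_p$ and $\tau_je_p=e_p\tau_j=0$.

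**(R4)**
$$\begin{aligned}
x_{p+1}&=\tau_px_{p-1}\tau_p+e_pe_{p-1}\tau_p+\tau_pe_{p-1}e_p-\tau_p,\\
x_p&=\tau_px_p\tau_p+e_pe_{p-1}\tau_p+\tau_pe_{p-1}e_p,\\
x_{p+2}&=\tau_{p+1}x_p\tau_{p+1}+e_pe_{p+1}\tau_{p+1}e_{p+1}e_p+\tau_{p+1},\\
x_{p+1}&=\tau_{p+1}x_{p+1}\tau_{p+1}+e_pe_{p+1}\tau_{p+1}+\tau_{p+1}e_{p+1}e_p .
\end{aligned}$$

**(R5)**
$$\begin{aligned}
\tau_p\tau_{p+1}&=\tau_{p+1}\tau_p,\\
\tau_{p-1}\tau_p\tau_{p-1}&=\tau_p-e_{p-2}\tau_p-\tau_pe_{p-2},\\
\tau_pe_{p-2}\tau_p&=\tau_{p-1}e_p\tau_{p-1}=:\beta_p .
\end{aligned}$$

**(R6)** $\tau_{p-2}\tau_p\tau_{p-2}=\tau_p\tau_{p-2}\tau_p(1-e_{p-2})$ and $\tau_{p+1}\tau_{p-1}\tau_{p+1}=\tau_{p-1}\tau_{p+1}\tau_{p-1}(1-e_p)$.

For $m=2k$, these are the generators of $\mathcal A^{\rm aff}_{2k}$ and a subset of its defining relations [CDV, Definition 3.1.1]. So $A_{2k}$ surjects onto $\mathcal A^{\rm aff}_{2k}$.

The homomorphism $\varphi$ of [CDV, Proposition 4.2.1] is $B$-linear. It sends $x_j$ to a dot on strand $j$, and $e_j$ to a cap followed by a cup on strands $j,j+1$. It sends $\tau_j$ to the reduced diagram exchanging strands $j-1$ and $j+1$.

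The same assignments define $\varphi_m:A_m\to\operatorname{End}(X_m)$ for every $m$. For odd $m$ this holds because $\operatorname{End}(X_m)$ embeds in $\operatorname{End}(X_{m+1})$ by (K3). **It suffices to prove that every $\varphi_m$ is an isomorphism.**

Reversing words defines an anti-involution $*$ of $A_m$, as in [CDV, Lemma 3.1.3]. Only (R6) needs checking. We have $\tau_pe_{p-2}=\beta_p\tau_p$ and $e_{p-2}\tau_p=\tau_p\beta_p$, and $\beta_p$ commutes with $\tau_{p-2}$. So $e_{p-2}$ commutes with $\tau_p\tau_{p-2}\tau_p$. In the same way $e_p$ commutes with $\tau_{p-1}\tau_{p+1}\tau_{p-1}$.

Let $J_m$ be the ideal generated by the $e_j$. By (R2), any one of them generates it. Setting all $e_j=0$ turns (R1)–(R6) into the defining relations of $C_m$, so

$$A_m/J_m=C_m .$$

The odd $x_j$ and the elements $-\tau_p$ generate the first Hecke factor. The even $x_j$ and the $\tau_{p+1}$ generate the second.

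### 3.2 Local identities

**Lemma 4.** *The following identities, and their images under $*$, hold in $A_m$.*

$$x_pe_p=\tau_pe_{p-1}e_p=\tau_{p+1}e_{p+1}e_p,\tag{1}$$

$$\tau_pe_{p-1}=x_pe_pe_{p-1},\qquad \tau_{p+1}e_{p+1}=x_pe_pe_{p+1},\tag{2}$$

$$\begin{aligned}
\tau_px_{p+1}-x_{p-1}\tau_p&=e_{p-1}e_p-1,&\quad \tau_px_p-x_p\tau_p&=e_{p-1}e_p-e_pe_{p-1},\\
\tau_{p+1}x_{p+2}-x_p\tau_{p+1}&=1-e_pe_{p+1},&\quad \tau_{p+1}x_{p+1}-x_{p+1}\tau_{p+1}&=e_{p+1}e_p-e_pe_{p+1},
\end{aligned}\tag{3}$$

$$\tau_je_{j+1}=\tau_{j+1}e_{j-1}e_je_{j+1}\qquad(j\text{ of either parity}),\tag{4}$$

$$\tau_p\tau_{p-1}-\tau_{p-1}\tau_p=e_{p-2}e_{p-1}e_p-e_pe_{p-1}e_{p-2}.\tag{5}$$

*Proof.* Identities (1) and (3) appear in [CDV]; we recall why they follow from our shorter list. For (1), multiply the second and fourth relations of (R4) on the right by $e_p$. Then (2) follows from (R2). For (3), multiply each relation of (R4) on the left by the $\tau$ it contains. Then use $e_px_p\tau_p=e_pe_{p-1}-e_p$ and $e_px_p\tau_{p+1}=e_pe_{p+1}-e_p$, which follow from the reverse of (1).

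*Identity (4) for $j=p$.* Multiply $\tau_pe_{p-1}e_p=\tau_{p+1}e_{p+1}e_p$ on the left by $\tau_p\tau_{p+1}$. By (R3) and (R5) this gives $\tau_{p+1}e_{p-1}e_p=\tau_pe_{p+1}e_p$. Now multiply on the right by $e_{p+1}$.

*Identity (4) for $j=p-1$.* By (R1), (R2) and (3),

$$\begin{aligned}
e_p\tau_{p-1}(x_{p+1}-x_{p-2})&=e_p(x_p\tau_{p-1}-\tau_{p-1}x_{p-2})=e_p(1-e_{p-1}e_{p-2}),\\
e_{p-2}\tau_p(x_{p+1}-x_{p-2})&=e_{p-2}(\tau_px_{p+1}-x_{p-1}\tau_p)=e_{p-2}(e_{p-1}e_p-1).
\end{aligned}$$

Computing $\beta_p(x_{p+1}-x_{p-2})$ in two ways therefore gives

$$\tau_{p-1}e_p(1-e_{p-1}e_{p-2})=\tau_pe_{p-2}(e_{p-1}e_p-1).$$

Multiply on the right by $e_p$. Since $\tau_{p-1}e_{p-2}=0=\tau_pe_p$, we get $\tau_{p-1}e_p=\tau_pe_{p-2}e_{p-1}e_p$.

*Identity (5).* Multiply the second relation of (R5) on the left by $\tau_{p-1}$. This shows that the left side of (5) is $g^*-g$, where $g=\tau_{p-1}\tau_pe_{p-2}$. By (4) and (R2), $\tau_pe_{p-2}=\tau_{p-1}e_pe_{p-1}e_{p-2}$. Hence $g=e_pe_{p-1}e_{p-2}-e_pe_{p-2}$. ∎

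### 3.3 Adding a strand

Inside $A_{n+1}$ we write $A_j$ and $J_j$ for their images.

**Proposition 5.** *For $n\ge1$, the following hold in $A_{n+1}$:*

*(a) $e_nA_ne_n\subseteq A_{n-1}e_n$;*

*(b) $A_{n+1}e_n=A_ne_n$.*

*Consequently, using $*$, we have $J_{n+1}=A_ne_nA_n$.*

*Proof.* Induct on $n$. As a right $H_{r-1}$-module, $H_r$ is spanned by the elements $y_i^as_i\cdots s_{r-1}$. So $H_r=\sum_ay_r^aH_{r-1}+H_{r-1}s_{r-1}H_{r-1}$. Apply this to the Hecke factor of $A_n/J_n$ containing $x_n$, and use the induction hypothesis for $J_n$. We get

$$A_n=\sum_{a\ge0}x_n^aA_{n-1}+A_{n-2}\tau_{n-1}A_{n-1}+A_{n-1}e_{n-1}A_{n-1}.\tag{6}$$

Terms involving nonexistent generators are omitted, here and below. For $n\ge2$ the same formula holds with $n-1$ in place of $n$. Iterating (3) also gives

$$\tau_px_{p+1}^a=x_{p-1}^a\tau_p+\sum_{b+c=a-1}x_{p-1}^b(e_{p-1}e_p-1)x_{p+1}^c.\tag{7}$$

**(a)** Let $S=\{y\in A_n:e_nye_n\in A_{n-1}e_n\}$. Since $e_n$ commutes with $A_{n-1}$, this is an $A_{n-1}$-bimodule. It contains $e_{n-1}$, and hence $J_n$.

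By (4), $e_n\tau_{n-1}e_n=e_n\tau_ne_{n-2}e_{n-1}e_n$. By (R3) or the reverse of (2), $e_n\tau_n\in e_nA_n$. So $e_n\tau_{n-1}e_n\in e_nJ_ne_n$, and $\tau_{n-1}\in S$.

By (6), it remains to show that $x_n^a\in S$. For $n=1$ this is (R2). For $n\ge2$ we induct on $a$.

Suppose $n$ is even. The case $a=0$ is (R3). For $a\ge1$, the reverse of (1) and (7) give

$$e_nx_n^ae_n=e_ne_{n-1}\tau_nx_{n+1}^{a-1}e_n=\sum_{b+c=a-2}e_ne_{n-1}x_{n-1}^b(e_{n-1}e_n-1)x_n^ce_n .$$

By induction $e_nx_n^ce_n\in A_{n-1}e_n$, so every term lies in $e_nJ_ne_n$.

Suppose $n\ge3$ is odd. By (7),

$$x_n^a\equiv\tau_{n-1}x_{n-2}^a\tau_{n-1}-\sum_{b+c=a-1}\tau_{n-1}x_n^cx_{n-2}^b\pmod{J_n}.$$

Each $\tau_{n-1}x_n^c$ lies in $S$, by (7) again and induction on $a$. For the first term, (4) and its reverse give

$$e_n\tau_{n-1}x_{n-2}^a\tau_{n-1}e_n=e_ne_{n-1}e_{n-2}\,x_{n-2}^a\tau_n^2\,e_{n-2}e_{n-1}e_n .$$

This lies in $e_nJ_ne_n$, because $\tau_n^2=1-e_{n-1}$. This proves (a).

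**(b)** Let $N=A_ne_n$, and let $A'$ be the subalgebra generated by $A_n$, $x_{n+1}$ and $e_n$. For $y\in A_n$ we have $x_{n+1}ye_n=yx_ne_n$. With (a), this gives $A'N\subseteq N$. Also $NA_{n-1}\subseteq N$. So we only need $\tau_nN\subseteq N$ for $n\ge2$.

Expand $A_n$ by (6). In the last term, expand the left factor $A_{n-1}$ by (6) as well. The algebra $A_{n-2}$ commutes with $\tau_n$, $e_{n-1}$ and $e_n$. It therefore suffices to show that $N$ contains

$$\tau_nx_n^ae_n,\quad \tau_nx_{n-1}^ae_{n-1}e_n,\quad \tau_n\tau_{n-1}e_n,\quad \tau_ne_{n-2}e_{n-1}e_n,\quad \tau_n\tau_{n-2}e_{n-1}e_n .$$

For the first two, (3) and its reverse move $\tau_n$ past the dots, with error terms in $A'$. Then $\tau_ne_n\in N$ and $\tau_ne_{n-1}\in A'$, by (R3) and (2).

By (4), the third equals $\tau_n^2e_{n-2}e_{n-1}e_n\in A'e_n$, and the fourth equals $\tau_{n-1}e_n$.

By (4), the fifth equals $\tau_n\tau_{n-1}e_{n-3}e_{n-2}e_{n-1}e_n$. By (R5) or (5), $\tau_n\tau_{n-1}-\tau_{n-1}\tau_n\in A'$. So modulo $N$ the fifth element is

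$$\tau_{n-1}e_{n-3}\,\tau_ne_{n-2}e_{n-1}e_n=\tau_{n-1}e_{n-3}\tau_{n-1}e_n\in N.\qquad∎$$

### 3.4 End of the proof

We show by induction that $\varphi_m$ is an isomorphism. For $A_0=B$ and $A_1=B[x_1]$ this is (K3). Let $m=n+1\ge2$.

By Proposition 5, the map

$$A_n\otimes_{A_{n-1}}A_n\to J_m,\qquad a\otimes a'\mapsto ae_na',$$

is surjective. By induction, $A_n=\operatorname{End}(X_n)$ and $A_{n-1}=\operatorname{End}(X_{m-2})$. Bending the last strand identifies $\operatorname{End}(X_n)$ with $\operatorname{Hom}(X_{m-2},X_m)$ as a right $A_{n-1}$-module, and with $\operatorname{Hom}(X_m,X_{m-2})$ as a left one.

Under these identifications, $a\otimes a'\mapsto\varphi_m(ae_na')$ is the composition map of Lemma 3. Hence $\varphi_m$ maps $J_m$ isomorphically onto $\mathcal I_{m-2}(X_m,X_m)$.

Now work modulo $\mathcal I_{m-2}$, with words of length $m$. Crossings satisfy the Coxeter relations, and dots slide freely through crossings of oppositely oriented strands, because all the error terms contain a cap. So the shuffle diagram $X_m\to Y_m$ becomes invertible. Conjugation by it takes the $\varphi_m(x_j)$ and $\varphi_m(\tau_j)$ to the dots and simple crossings of $Y_m$. Thus the induced map

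$$C_m=A_m/J_m\longrightarrow\operatorname{End}(X_m)/\mathcal I_{m-2}\cong\operatorname{End}(Y_m)/\mathcal I_{m-2}=C_m$$

is the identity. So $\varphi_m$ is an isomorphism, and Theorem A is proved. ∎

## 4. A presentation of the affine partition category

Let $\mathsf{Par}$ be the partition category with generic parameter. Its objects are $0,1,2,\dots$. It is generated by a crossing, a merge $\mu:2\to1$, a split $\nu:1\to2$, a unit $\eta:0\to1$ and a counit $\epsilon:1\to0$, subject to the axioms of a special commutative Frobenius object in a symmetric monoidal category.

Adjoin generators $x_L,x_R:1\to1$ and $\tau_L,\tau_R:2\to2$. In each $\operatorname{End}(n)$, use the following notation.

- $e_{2i-1},x_{2i-1},x_{2i}$ are $\eta\epsilon,x_L,x_R$ on factor $i$.
- $e_{2i},\tau_{2i},\tau_{2i+1}$ are $\nu\mu,\tau_L,\tau_R$ on factors $i,i+1$.
- $z_l=\epsilon x_L^l\eta\otimes1_n$.

For $n\le3$, impose the finitely many relations (R1)–(R6) that involve no $z_l$. Also impose that the crossing equals $\tau_L\tau_R+\nu\mu$. Call the resulting strict linear monoidal category $\mathcal P$.

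**Theorem 6.** $\mathcal P\cong\mathsf{APar}$.

*Proof.* By [LS, Theorem 4.1] and [CDV, Proposition 4.2.1], there is a monoidal functor $\Phi:\mathcal P\to\mathsf{Heis}$ with $1\mapsto\;\uparrow\downarrow$. Its image is $\mathsf{APar}$, by the definition of that category. We show that $\Phi$ is faithful.

Each of (R1)–(R6) either follows from the interchange law or involves at most three adjacent factors. So for every $N$ there is a homomorphism $\psi:A_{2N}\to\operatorname{End}_{\mathcal P}(N)$ with $\Phi\psi=\varphi_{2N}$. Its image contains all partition diagrams. By Theorem A, $\Phi$ is injective on this image.

Let $f:n\to n'$ satisfy $\Phi(f)=0$. Write $f\otimes1_1$ as a linear combination of composites of layers $1_a\otimes g\otimes1_b$, with $g$ a generator and $b\ge1$. Take $N$ larger than all objects that occur. For $1\le c\le N$, let $\iota_c:c\to N$ and $\pi_c:N\to c$ repeatedly split and merge the last factor, so that $\pi_c\iota_c=1$.

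For a layer $h:c\to c'$, the morphism $\iota_{c'}h\pi_c$ either comes from $\mathsf{Par}$ or equals $(h\otimes1)\iota_c\pi_c$. In both cases it lies in the image of $\psi$. Hence so does $\iota_{n'+1}(f\otimes1_1)\pi_{n+1}$. It follows that $f\otimes1_1=0$.

If $n'\ge1$, then $f=(1\otimes\mu)(f\otimes1_1)(1\otimes\eta)=0$. The case $n\ge1$ is dual. If $n=n'=0$, then $f$ is a scalar plus $\epsilon g$ for some $g:0\to1$. By the case already proved and (K3), $g$ is a $B$-linear combination of the $x_L^a\eta$. So $f$ is a polynomial in the $z_l$, and $f=0$ by (K3). ∎

## 5. Proof of Theorem B

From now on put $W_r=Y_{2r}=\uparrow^r\downarrow^r$, and identify $\mathcal A_{2k}^{\rm aff}$ with $\operatorname{End}(X_{2k})$.

### Part (a)

We first show that an element $g\in\operatorname{End}(W_r)$ commuting with all dots is a polynomial in the dots over $B$. Filter by the number of dots, as in the proof of Lemma 1. As a bimodule over the dots, the associated graded is a direct sum over matchings. Each summand is a polynomial ring over $B$ with one variable per strand.

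After subtracting a polynomial, we may assume that $g$ has no component on the identity matching. For any other matching, there is an $i$ whose top and bottom endpoints lie on different strands. The commutator with the $i$-th dot multiplies that summand by a difference of two distinct variables, so it is injective there. Hence the leading term of $g$ vanishes, and $g=0$.

Now let $\zeta\in\operatorname{End}(X_{2k})$ be central. It acts on each summand $W_r$, $1\le r\le k$, by an element $\zeta_r$. These elements commute with all morphisms between the $W_r$. By the above, each $\zeta_r$ is a polynomial in the dots.

The polynomial $\zeta_k$ is central in $C_{2k}$, so it is symmetric in the upward variables and in the downward variables. Let $f(t)$ be the result of setting its two middle variables equal to $t$. Since $\zeta_k$ commutes with $\cup\cap$, placing $f$ on the cup gives the same morphism as placing it on the cap. By Lemma 1, $f$ is independent of $t$.

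So $\zeta_k$ is supersymmetric. By Stembridge's theorem [St], it is a polynomial over $B$ in the differences of upward and downward power sums.

The same polynomial in the $\mathsf p_n$ is central in $\mathcal A^{\rm aff}_{2k}$ [CDV, Proposition 3.2.3], and has the same image in $C_{2k}$ as $\zeta$. Subtracting it, we may assume $\zeta_k=0$. Then $\cup^{k-r}\zeta_r=\zeta_k\cup^{k-r}=0$, so $\zeta_r=0$ by Lemma 1. Hence $\zeta=0$. ∎

### Part (b)

Let $\Lambda$ be the set of partitions of size at most $k$. We use three known facts.

**(P1)** The cell modules of $P_k(z)$ are indexed by $\Lambda$ and are free over $\mathbb C[z]$. Over $\mathbb C(z)$ the algebra is split semisimple, and they are its simple modules. The Jucys–Murphy elements act by the contents of the boxes removed and added along a path from $(z)$ to $(z-|\lambda|,\lambda)$ [HR, Cr]. So $\mathsf p_n$ acts on the cell module $\lambda$ by

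$$\sum_{c=1}^{|\lambda|}(z-c)^n-\sum_{(i,j)\in\lambda}(j-i-1)^n .$$

**(P2)** Two cell modules of $P_k(\delta)$ lie in the same block exactly when they have the same multiset $\{\delta-|\lambda|,\lambda_1-1,\dots,\lambda_k-k\}$ [Ma, CO].

**(P3)** Consider the zigzag algebra on the vertices $0,1,2,\dots$, with the length-two loop at $0$ set to zero. A block with $r+1$ cell modules is Morita equivalent to its truncation to $\{0,\dots,r\}$. The exception is the block of $\emptyset$ when $\delta=0$, where the vertices are $\{1,\dots,r\}$ [Ma, CO, BV].

In both cases of (P3), the centre has a basis consisting of $1$ and the $r$ nonzero loops. Hence $\dim Z(P_k(\delta))=|\Lambda|$.

Let $\mathcal O=\mathbb C[[h]]$, and let $P$ be the partition algebra over $\mathcal O$ with $z=\delta+h$. Let $S\subseteq Z(P)$ be the $\mathcal O$-subalgebra generated by the $\mathsf p_n$. The action on cell modules embeds $Z(P)$ in

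$$Z'=\{(f_\lambda)\in\mathcal O^\Lambda:\ f_\lambda\bmod h\text{ is constant on each block}\}.$$

We show that $S=Z'$. Write $t^n=G(t+1)-G(t)$ and telescope the sums in (P1). This shows that, for every polynomial $G$, the algebra $S$ contains

$$q_G:\ \lambda\mapsto G(\delta+h-|\lambda|)+\sum_{i=1}^kG(\lambda_i-i).$$

By (P2), these functions separate the blocks modulo $h$. Since $S$ is finite over the complete ring $\mathcal O$, it contains the indicator function of each block.

Fix a block, and let $G$ vanish on its multiset. On this block,
$$q_G(\lambda)\equiv h\,G'(\delta-|\lambda|)\pmod{h^2}.$$
The numbers $\delta-|\lambda|$ are distinct within the block, because the multiset and $\delta-|\lambda|$ determine $\lambda$. By Hermite interpolation, the values $G'(\delta-|\lambda|)$ can be prescribed freely. Nakayama's lemma gives $h\mathcal O^\Lambda\subseteq S$. Therefore $S=Z(P)=Z'$.

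The quotient $P/Z(P)$ is torsion-free, so $S$ is an $\mathcal O$-module summand of $P$ of rank $|\Lambda|$. Its image in $P/hP=P_k(\delta)$ is central and has dimension $|\Lambda|$. It is therefore the whole centre. ∎

## 6. Proof of Theorem C

Let $\mathcal H$ be the full subcategory of $\mathsf{Heis}$ on the words with equally many $\uparrow$ and $\downarrow$. An $\mathcal H$-module is a linear functor from $\mathcal H$ to vector spaces.

The algebra $C_{2r}$ has countable dimension and is finite over its centre. So its simple modules are the finite-dimensional modules $M=\omega\otimes M'\otimes M''$. Define the *standard module* $\Delta=\Delta_M$ by

$$\Delta(X)=\big(\operatorname{Hom}(W_r,X)/\mathcal I_{2r-2}\big)\otimes_{C_{2r}}M=\bigoplus_{u\in\mathsf U_{2r}(X)}u\otimes M .$$

The standard $\mathcal A^{\rm aff}_{2k}$-module is $\Delta(X_{2k})$.

### Part (a)

We have $\Delta(W_n)=0$ for $n<r$, and $\Delta$ is generated by $\Delta(W_r)=M$. So a submodule is proper exactly when it vanishes on $W_r$. Hence $\Delta$ has a unique simple quotient $\mathbb L=\mathbb L_M$.

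Conversely, given a simple $\mathcal H$-module, take the least $r$ for which its value on $W_r$ is nonzero. That value is a simple $C_{2r}$-module $M$, and the given module is $\mathbb L_M$.

By the standard theory of idempotent truncation, the simple $\operatorname{End}(X_{2k})$-modules are, without repetition, the nonzero spaces

$$L(\omega,M',M''):=\mathbb L_M(X_{2k}).$$

Since $X_{2k}$ is a sum of copies of $W_1,\dots,W_k$, each occurring, this space is zero for $r>k$ and nonzero for $1\le r\le k$.

For $r=0$, it is nonzero exactly when $\omega$ is nonzero on some composite $\mathbb 1\to W_n\to\mathbb 1$ with $1\le n\le k$. Bending the first strand shows that each such composite factors through $W_1$. By (K3), the composites through $W_1$ span the ideal $(z_0,z_1,\dots)$ of $B$. This proves (a). ∎

### Notation for (b) and (c)

Number the strands of $W_n$ from the outside in. Write $y_1,\dots,y_n$ for the upward dots and $y_1',\dots,y_n'$ for the downward dots. Then $y_n\cup=y_n'\cup$. By (K4), on $\Delta(W_{n-1})$ we have

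$$t-\cap\,(t-y_n)^{-1}\cup=\Omega_\omega(t)\prod_{i<n}\frac{(t-y_i)^2}{(t-y_i)^2-1}.\tag{8}$$

### Part (b)

Suppose $K$ is a nonzero proper submodule of $\Delta$. We show that $\Omega_\omega$ is rational. Take $n$ minimal with $K(W_n)\ne0$, so that $s=n-r\ge1$. Let $R$ be the polynomial ring in the $2n$ dots, and put

$$V=\Delta(W_n),\qquad V_0=\mathbb C[y_{r+1},\dots,y_n]\cup^sM .$$

Then $V_0$ is an $R$-submodule. By Lemma 1, $V=\bigoplus_{w\in\mathcal D}wV_0$. Here $\mathcal D\subset\mathfrak S_n\times\mathfrak S_n$ consists of the pairs of minimal coset representatives for $\mathfrak S_n/\mathfrak S_r$ and $\mathfrak S_n/(\mathfrak S_r\times\mathfrak S_s)$.

*Step 1: a polynomial that maps $V$ into $V_0$.* For each $d$, the sum of the $wV_0$ over all $w$ of length at most $d$ is an $R$-submodule, by (K2). In this sum it is enough to take $w\in\mathcal D$. Indeed, crossings of through strands are absorbed by $M$, and crossings of cups slide to the upward side.

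So $V/V_0$ has a finite filtration by the twists of $V_0$ by the elements $w\in\mathcal D\setminus\{1\}$. For such $w$, either a through strand ends at a position $i>r$, or a cup joins two positions $i\ne j$ with $i,j>r$. Let $g$ be a monic polynomial that annihilates every dot on $M$. Then each of these twists is killed by one of

$$g(y_i),\qquad g(y_i'),\qquad y_i-y_j'\qquad(i,j>r,\ i\ne j).$$

Hence some product $f$ of such polynomials satisfies $fV\subseteq V_0$.

*Step 2: $K(W_n)$ meets $V_0$.* Filter $V$ by the number of dots on cups. In $\operatorname{gr}V$, the summands indexed by $\mathcal D$ are $R$-submodules, and $\mathfrak S_n\times\mathfrak S_n$ permutes them transitively. So some $v'\in K(W_n)$ has a leading term with nonzero component in $\operatorname{gr}V_0$. The top-degree part of $f$ acts injectively on $\operatorname{gr}V_0$. Hence $v=fv'$ is a nonzero element of both $K(W_n)$ and $V_0$.

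*Step 3: rationality.* Write $v=\sum_jy_n^j\cup v_j$ with $v_j\in\Delta(W_{n-1})$, and put $v(t)=\sum_jv_jt^j\ne0$. By minimality of $n$, we have $\cap\,y_n^av=0$ for all $a\ge0$. This says that the left side of (8), applied to $v(t)$, has no negative powers of $t$.

Clearing denominators in (8), we find that $\Omega_\omega(t)\tilde v(t)$ is a polynomial, where $\tilde v(t)=\prod_{i<n}(t-y_i)^2v(t)\ne0$. Apply a linear functional that does not kill $\tilde v(t)$. This shows that $\Omega_\omega$ is rational.

So $\Delta$ is simple when $\Omega_\omega$ is not rational. The remaining assertions follow because $\mathsf U_{2r}(X_{2k})$ is infinite for $r<k$ and has one element for $r=k$. ∎

### Part (c)

Suppose $\Omega_\omega$ is rational. We show by induction on $n\ge r$ that $\mathbb L(W_n)$ is finite-dimensional. It then follows that $\mathbb L(X)$ is finite-dimensional for every $X$. The case $n=r$ is clear.

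Let $n>r$ and $N=\mathbb L(W_{n-1})$. Then $\mathbb L(W_n)=\sum_{w,a}wy_n^a\cup N$, with $w\in\mathfrak S_n\times\mathfrak S_n$. It suffices to find a nonzero polynomial $f$ with $f(y_n)\cup N=0$.

We claim that each series

$$\Theta_w(t)=\cap\,w\,(t-y_n)^{-1}\cup\ \in\operatorname{End}(N)[[t^{-1}]]$$

is rational. The group $\mathfrak S_{n-1}\times\mathfrak S_{n-1}$ commutes with $y_n$, $\cup$ and $\cap$. So we may assume $w\in\{1,\sigma,\sigma',\sigma'\sigma\}$, where $\sigma,\sigma'$ are the innermost upward and downward crossings. The series $\Theta_1$ is rational by (8). The Hecke relations give

$$\Theta_{\sigma'}=(t-y_{n-1}')^{-1}(\cap\,\sigma'\cup\pm\Theta_1),\qquad \Theta_{w\sigma}=(t-y_{n-1})^{-1}(\cap\,w\sigma\cup\pm\Theta_w)\quad(w\in\{1,\sigma'\}).$$

Since $N$ is finite-dimensional, the claim follows.

Let $f$ be a common denominator of the $\Theta_w$. Then $\cap\,wy_n^af(y_n)\cup N=0$ for all $w$ and $a$. Hence $\cap\,hf(y_n)\cup N=0$ for all $h\in C_{2n}$. Every morphism $W_n\to W_r$ is a sum of morphisms of the form $g\circ\cap\circ h$. So the submodule generated by $f(y_n)\cup N$ vanishes on $W_r$. As $\mathbb L$ is simple, this submodule is zero. ∎

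## 7. Proof of Theorem D

For a word $X=a_1\cdots a_n$ and $\mathbf i\in\Gamma^n$, put $\theta(X,\mathbf i)=G_n\cdots G_11_\kappa$. Here $G_j=F_{i_j}$ if $a_j=\;\uparrow$, and $G_j=E_{i_j}$ if $a_j=\;\downarrow$.

Let $f,g$ be monic polynomials with $g/f=\Omega_\omega$. The *generalized cyclotomic quotient* $\mathcal Q(f,g)$ is obtained from $\mathsf{Heis}$ by imposing $z_l=\omega(z_l)$, together with $f(x)=0$ on a leftmost $\uparrow$ and $g(x)=0$ on a leftmost $\downarrow$. Its morphism spaces are finite-dimensional [BSW, §5]. In its Karoubi envelope, each word splits as $X=\bigoplus_{\mathbf i}X_{\mathbf i}$ according to the generalized eigenvalues of the dots.

We use three published theorems.

**(Q1)** [BSW, Theorem B] The full subcategory on the $X_{\mathbf i}$ with colours in $\Gamma$ is a quotient, by a homogeneous ideal, of the category of 1-morphisms with source $\kappa$ in the Kac–Moody 2-category of $\mathfrak g$. The object $X_{\mathbf i}$ corresponds to the 1-morphism lifting $\theta(X,\mathbf i)$.

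To match the conventions of [BSW], reflect diagrams in a vertical line and reverse orientations. Their additional central parameter, the left curl, vanishes here because $\Omega_\omega$ has no constant term. They allow all colours at once. Restricting to $\Gamma$ is legitimate by the spanning theorem of [KL], since bubbles of other colours slide to the outer region, where they are scalars.

**(Q2)** [We, Theorem A(a)] In simply laced finite type and characteristic zero, the indecomposable 1-morphisms $P_b$, up to shift, categorify Lusztig's canonical basis. Thus the 1-morphism lifting $\theta$ is a direct sum of $[\theta:b]$ shifted copies of each $P_b$.

**(Q3)** [Lu, Theorem 25.2.1] The canonical basis of $\dot U_q(\mathfrak g)1_\kappa$ consists of the elements $b_1\diamond_\kappa b_2$, with $b_1,b_2$ in the canonical bases of $U_q^+,U_q^-$. The element $b_1\diamond_\kappa b_2$ equals $b_1b_21_\kappa$ plus a combination of such products in which both degrees are smaller.

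*Step 1: $\mathbb L=\mathbb L_M$ factors through some $\mathcal Q(f,g)$.* The spaces $\mathbb L(\uparrow\downarrow W_r)$ and $\mathbb L(\downarrow\uparrow W_r)$ are finite-dimensional by Section 6. After multiplying $f$ and $g$ by a common factor, we may assume that they annihilate the leftmost dot on these two spaces, respectively.

By bending the first strand, any composite

$$W_r\longrightarrow\;\uparrow X\xrightarrow{\,f(x)\otimes1\,}\;\uparrow X\longrightarrow W_r$$

factors through $f(x)\otimes1$ on $\uparrow\downarrow W_r$. So it kills $M$. The same holds for $g$. Since $M$ generates $\mathbb L$, applying the defining ideal of $\mathcal Q(f,g)$ to $\mathbb L$ gives a submodule that vanishes on $W_r$. This submodule is zero.

*Step 2: the character of $\mathbb L$ is given by one canonical basis element.* The Karoubi envelope of $\mathcal Q(f,g)$ is Krull–Schmidt. So there is an indecomposable object $P$ such that $\dim\mathbb L(X)[\mathbf i]$ is the multiplicity of $P$ in $X_{\mathbf i}$, for all $X\in\mathcal H$ and all $\mathbf i$. It is a summand of $(W_r)_{\mathbf j}$ for some $\mathbf j\in\Gamma^{2r}$.

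In a quotient by a homogeneous ideal, the nonzero images of the $P_b$ are indecomposable and pairwise non-isomorphic up to shift. They stay indecomposable and pairwise non-isomorphic when the grading is forgotten, because the morphism spaces are finite-dimensional. By (Q1) and (Q2), $P$ is the image of a unique $P_b$, and

$$\dim\mathbb L(X)[\mathbf i]=[\theta(X,\mathbf i):b]\tag{9}$$

for all $X\in\mathcal H$ and all $\mathbf i$ with entries in $\Gamma$.

*Step 3: identifying $b$.* Write $b=b_1\diamond_\kappa b_2$. Since $b$ occurs in a monomial with equally many $E$'s and $F$'s, the elements $b_1,b_2$ have the same degree $d$.

Take $X=W_n$ and $\mathbf i=(\mathbf i',\mathbf i'')$ in (9). By (Q3), the right side vanishes for $n<d$. For $n=d$ it equals

$$[E_{i''_d}\cdots E_{i''_1}:b_1]\,[F_{i'_d}\cdots F_{i'_1}:b_2],$$

which is not identically zero. The left side vanishes for $n<r$, and for $n=r$ it equals $\dim M'[\mathbf i']\,\dim M''[\mathbf i'']$. Hence $d=r$. Since monomials span $U^\pm$ at $q=1$, it follows that $b_1=b''$ and $b_2=b'$.

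Taking $X=X_{2k}$ in (9) proves Theorem D. ∎

**Example.** Take $k=1$ and $r=0$, so that $b=1_\kappa$. If $\langle h_i,\kappa\rangle\ge0$, then $F_iE_i1_\kappa$ is a canonical basis element, and $E_iF_i1_\kappa=F_iE_i1_\kappa+\langle h_i,\kappa\rangle1_\kappa$ at $q=1$. Otherwise $E_iF_i1_\kappa$ is itself a canonical basis element. So Theorem D says that $\dim L$ is the number of finite poles of $\Omega_\omega$, counted with multiplicity. Directly, $\dim L$ is the rank of the Hankel matrix $(\omega(z_{a+b}))_{a,b\ge0}$. The two answers agree by Kronecker's theorem.
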